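\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Sampling high-dimensional interacting SDEs driven by isotropic stable processes in near-linear time via mild Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$-dimensional semilinear SDEs driven by a Brownian motion or by a rotation-invariant stable process of index larger than one. The nonlinearity is a sum of bounded Borel terms, each involving a bounded number of coordinates, and the total strength of the terms involving any given coordinate is bounded. Lattice systems and mean-field particle systems are of this form. We turn the iteration of the mild Kolmogorov equation into an algorithm that samples the whole solution at a given time, up to an error $\varepsilon$ in total variation, with $N\,\mathrm{polylog}(N/\varepsilon)$ operations, given one path of the scalar subordinator. The drift need not be continuous, and the diagonal linear part can be arbitrarily stiff. The probability of any Borel event is then computed with $\varepsilon^{-2}N\,\mathrm{polylog}(N/\varepsilon)$ operations, from random inputs that can be reused when the parameters change. The dependence on $N$ is optimal up to logarithms. For Brownian noise the sampling cost is optimal up to one logarithm, jointly in the dimension, the time horizon and the interaction strength.
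\end{abstract}

\section{Introduction}
The subject of this paper is the cost of computing probabilities for the semilinear stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\big(AX_t+B(t,X_t)\big)\,dt+\sqrt Q\,dW_{L_t},\qquad t\in[0,T],\qquad X_0=x\in\R^N,
\end{equation}
when $N$ is large. The process $W$ is an $N$-dimensional Brownian motion, and $L$ is an independent subordinator with $\E e^{-uL_t}=e^{-tu^\alpha}$, where $\alpha\in(\frac12,1]$. Thus $W_L$ is rotation-invariant and $2\alpha$-stable, and $\alpha=1$ is the Brownian case $L_t=t$. We take $A=-\mathrm{diag}(\lambda_k)$ with $\lambda_k\ge0$, and $Q=\mathrm{diag}(\sigma_k^2)$ with $\sigma_k>0$.

Let $R_{s,t}$ be the transition operators of the linear equation, in which $B=0$. Expected values for \eqref{sde} are governed by the Kolmogorov backward equation in mild form,
\begin{equation}\label{mild}
u_s=R_{s,t}\phi+\int_s^tR_{s,r}\langle B(r,\cdot),\nabla u_r\rangle\,dr,\qquad s\in[0,t].
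\end{equation}
Flandoli, Luo and Ricci \cite{FLR1,FLR2} for $\alpha=1$, and Bondi \cite{Bo} for $\alpha<1$, proposed to solve \eqref{mild} by iteration and to evaluate the iterates on samples of the linear process. They sought a method that works in high dimension and reuses one batch of samples as $x$, $Q$ and $B$ vary. The iteration converges, but this does not make it efficient. When every component of $B$ has order one, $\|B\|_\infty$ has order $\sqrt N$, and the available bound on the sum of the absolute values of the iterates is exponential in a power of $N$. The experiments in \cite{Bo} stop at the first or second iterate.

We show that the whole series can be used, at essentially the cost of writing down the output. Suppose that $B$ is a sum of bounded Borel terms, each involving at most $q$ coordinates, and that the terms involving any one coordinate have total size at most $K$ relative to the noise. Theorem \ref{main} gives a sample within distance $\varepsilon$ of $X_T$ in total variation, at an expected cost
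\[
C(\alpha,q)\,N\Big(1+TK^{\frac{2\alpha}{2\alpha-1}}\log^{\frac1{2\alpha-1}}\big(N/\varepsilon\big)\Big),
\]
up to a dependence on $T$ and $K$ inside the logarithm. For Brownian noise the main term is $NK^2T\log(N/\varepsilon)$, and Proposition \ref{lower} shows that the order $NK^2T$ is necessary. For $N$ particles that all interact in pairs, the entire simulation is asymptotically cheaper than one evaluation of the vector $B$, which takes $N^2$ operations.

Time discretizations behave differently. For bounded Borel drifts, the randomized Euler scheme has order $1-\frac1{2\alpha}$ in total variation \cite{BJ,FJM}. For Langevin equations with Lipschitz drift, the guarantees for Euler and midpoint schemes require a number of steps that is a power of $N$ \cite{AC,CCLZ}. The random batch method \cite{JLL} lowers the cost of a mean-field step from $N^2$ to $N$, with an error that is a power of the step size. Methods based on rejection can remove the discretization error. They go back to \cite{BR}, and recent results include high-accuracy sampling and exact simulation for Langevin and multivariate diffusions \cite{CCDR,CCRZ,BJL}. For well-conditioned log-concave Gibbs laws, $N^{o(1)}$ gradient queries suffice if the remaining computation is unrestricted \cite{OAI}. We know of no earlier algorithm for the time-$T$ law of an interacting system whose cost is nearly linear in $N$ and polylogarithmic in $1/\varepsilon$, even for smooth drifts and Brownian noise. For quantum lattice dynamics a result of this kind is due to Haah, Hastings, Kothari and Low \cite{HHKL}; their method runs the dynamics backwards in time, which is not possible here.

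The proof conditions on the subordinator, as in \cite{Zh,Bo}, and works on short time intervals. There the iteration of \eqref{mild} is reorganized as the partition function of a polymer gas with signed activities. Each term carries products of singular time factors, and we control them by arranging the factors along a forest. This also gives an explicit way of drawing a polymer at random. The Kirkwood--Salsburg equations of the gas then become a subcritical branching process, which estimates the conditional density of one coordinate given the previous ones. The estimator is bounded and has constant expected cost, so the coordinates can be sampled one after another by rejection.

Several ingredients are borrowed. Random-time representations of the iterates appear in \cite{BK,HTT}, and rejection with an unbiased estimator of the density in \cite{BR,CCDR}. The polymer formalism and its equations are classical \cite{GK}. Cluster expansions for interacting diffusions, built on Girsanov's formula, were used in \cite{MRZ,DR} to study Gibbs properties; that formula is unavailable for $\alpha<1$. Samplers based on polymer expansions, on subcritical recursions, and on random terms of a high-temperature series were developed for spin systems in \cite{HPR}, \cite{AJ} and \cite{BLMT}, respectively.

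Section \ref{s:pre} describes the setting and the iteration scheme. Section \ref{s:main} states the main theorem. Section \ref{s:det} constructs one step of the algorithm for a deterministic time change, and Section \ref{s:ran} restores the subordinator and proves the theorem. Section \ref{s:low} contains the lower bound and Section \ref{s:ex} some examples. The proof of Lemma \ref{clock} is in Appendix \ref{app}.

\medskip
\noindent\textbf{Notation.} The elements of $[N]=\{1,\dots,N\}$ are called sites, and $(e_k)$ is the canonical basis of $\R^N$. We write $\TV(\xi,\xi')=\sup_O|\Pp(\xi\in O)-\Pp(\xi'\in O)|$, where $O$ ranges over Borel sets. We set
\[
\kappa=\frac{2\alpha}{2\alpha-1},\qquad \gamma=\frac{2\alpha+1}{4\alpha}\in\Big(\frac1{2\alpha},1\Big).
\]
Unless stated otherwise, $C$ denotes a constant depending only on $\alpha$ and $q$.

\section{Preliminaries and the iteration scheme}\label{s:pre}
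We make the following assumption on the nonlinearity.

\medskip
\noindent\textbf{(H)} There are an integer $q\ge2$, a number $K>0$ and a finite set $\mathcal I$ of labels such that
\[
B(t,x)=\sum_{a\in\mathcal I}\sigma_{\tau(a)}\,b_a(t,x)\,e_{\tau(a)} .
\]
Each $b_a$ is a Borel function depending on $x$ only through the coordinates in a set $S_a\subset[N]$, with $\tau(a)\in S_a$ and $|S_a|\le q$. Moreover $|b_a|\le m_a$ for some numbers $m_a>0$ satisfying
\[
\sum_{a:\,j\in S_a}m_a\le K\qquad\text{for every }j\in[N].
\]

Dividing the $k$-th coordinate by $\sigma_k$, we assume in all proofs that $Q=\mathrm{Id}$. Then $|B_k|\le K$ for every $k$.

The solution $Z$ of the linear equation satisfies, for $s<t$,
\begin{equation}\label{ou}
Z^k_t=e^{-\lambda_k(t-s)}\big(Z^k_s+Y^k_{s,t}\big),\qquad Y^k_{s,t}=\int_s^te^{\lambda_k(u-s)}\,dW^k_{L_u}.
\end{equation}
Given $L$, its coordinates are independent Gaussian Markov processes, and $Y^k_{s,t}$ is centered with variance
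\begin{equation}\label{theta}
\theta_k(s,t)=\int_{(s,t]}e^{2\lambda_k(u-s)}\,dL_u\ \ge\ L_t-L_s .
\end{equation}
Differentiating the Gaussian density gives the formula used in \cite{Bo}: for bounded Borel $\phi$,
\begin{equation}\label{grad}
\partial_kR_{s,t}\phi(z)=\E\big[\phi(Z_t)\,\pi^k_{s,t}\,\big|\,Z_s=z\big],\qquad \pi^k_{s,t}=\frac{Y^k_{s,t}}{\theta_k(s,t)} .
\end{equation}
By \eqref{theta} and scaling, $\E|\pi^k_{s,t}|\le\E(L_t-L_s)^{-1/2}=C(t-s)^{-1/(2\alpha)}$. We use the same symbols when $L$ is replaced by a deterministic, strictly increasing c\`adl\`ag function $\ell$ with $\ell_0=0$. Formulas \eqref{ou}--\eqref{grad} remain true in that case.

A weak solution of \eqref{sde} is a c\`adl\`ag adapted process that solves the equation for a copy of the noise whose increments are independent of the past of the filtration. The next lemma is the iteration scheme of \cite{FLR1,Bo}, in the generality we need. It shows in particular that all weak solutions have the same law at time $T$. Put $V_s\psi=\langle B(s,\cdot),\nabla\psi\rangle$.

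\begin{lemma}\label{series}
Let $X$ be a weak solution of \eqref{sde} on $[0,t]$. The time change may be either $L$, or a function $\ell$ such that $(\ell_{u'}-\ell_u)^{-1/2}\le c(u'-u)^{-\gamma}$ for some $c$ and all $0\le u<u'\le t$. Then, for every bounded Borel $\phi$,
\begin{equation}\label{dyson}
\E\phi(X_t)=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}R_{0,s_1}V_{s_1}R_{s_1,s_2}\cdots V_{s_n}R_{s_n,t}\phi(x)\,ds .
\end{equation}
If uniformly bounded drifts $B^\nu$ converge to $B$ almost everywhere, then the corresponding sums converge to \eqref{dyson}.
\end{lemma}

\begin{proof}
Take first $\phi\in C^2_b$ and put $\psi_s=R_{s,t}\phi$. By \eqref{ou}, the first two derivatives of $\psi_s$ are bounded uniformly in $s$, and $\nabla\psi_s$ is right-continuous in $s$, locally uniformly in space. For $u<u'$ let $I=\int_u^{u'}e^{(u'-s)A}B(s,X_s)\,ds$. The vector $X_{u'}-I$ is the linear evolution of $X_u$ with independent noise, so $\E\psi_{u'}(X_{u'}-I)=\E\psi_u(X_u)$. Therefore
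\[
\E\psi_{u'}(X_{u'})-\E\psi_u(X_u)=\E\langle\nabla\psi_{u'}(X_{u'}),I\rangle+O\big((u'-u)^2\big).
\]
Sum over a partition of $[0,t]$ and let its mesh vanish. Right-continuity and dominated convergence give
\begin{equation}\label{duhamel}
\E\phi(X_t)=R_{0,t}\phi(x)+\int_0^t\E\big[V_sR_{s,t}\phi(X_s)\big]\,ds .
\end{equation}
By \eqref{grad}, both sides are integrals of $\phi$ against finite signed measures. Hence \eqref{duhamel} holds for all bounded Borel $\phi$, and it can be iterated. With $s_{n+1}=t$, we have
\begin{equation}\label{dirichlet}
\int_{0<s_1<\dots<s_n<t}\prod_{i=1}^n(s_{i+1}-s_i)^{-\gamma}\,ds=\frac{t^{n(1-\gamma)}\,\Gamma(1-\gamma)^n}{\Gamma(n(1-\gamma)+1)} ,
\end{equation}
which decays faster than any exponential. So the remainders tend to zero and \eqref{dyson} follows.

By \eqref{grad}, the $n$-th integrand equals $\E[\phi(Z_t)\prod_i\langle B(s_i,Z_{s_i}),\pi_{s_i,s_{i+1}}\rangle]$, where $Z_0=x$. Each $Z_{s_i}$ has a density, so the last claim follows by dominated convergence.
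\end{proof}

We also need to know that the subordinator is not too flat. For $h>0$ consider the probability density
\[
g(u)=(1-\gamma)\,h^{\gamma-1}u^{-\gamma},\qquad u\in(0,h].
\]

\begin{lemma}\label{clock}
There is a constant $C_\alpha$ with the following property. Let $h>0$, $\Lambda\ge1$ and $D=C_\alpha h^{1/\kappa}\Lambda^{(1-\alpha)/(2\alpha)}$. With probability at least $1-e^{-\Lambda}$, the path $\ell=L$ satisfies
\begin{equation}\label{regular}
(\ell_t-\ell_s)^{-1/2}\le D\,g(t-s)\qquad\text{for all }0\le s<t\le h .
\end{equation}
\end{lemma}

\section{The sampling theorem}\label{s:main}
We count each of the following as one operation:
\begin{itemize}
\item an elementary operation on real numbers or indices, or the generation of a scalar uniform or Gaussian variable;
\item reading $(S_a,\tau(a),m_a)$, or evaluating one function $b_a$ at one point;
\item given a site $j$, drawing a label $a$ with $j\in S_a$ with probability $m_a/K$, and no label with the remaining probability;
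\item reading one number $\theta_k(s,t)$ from the path of $L$.
\end{itemize}
The last item concerns only the linear equation. As in \cite{Bo}, it is regarded as part of a batch prepared in advance; see Remark \ref{r:theta}.

\begin{theorem}\label{main}
Let $\alpha\in(\frac12,1]$, assume \emph{(H)}, and let $\varepsilon\in(0,\frac12)$. There is a randomized algorithm whose output $\widehat X\in\R^N$ satisfies
\[
\TV(\widehat X,X_T)\le\varepsilon
\]
for every weak solution $X$ of \eqref{sde}, and whose expected number of operations is at most
\begin{equation}\label{cost}
C\,N\bigg(1+TK^\kappa\log^{\frac1{2\alpha-1}}\frac{2N(1+TK^\kappa)}{\varepsilon}\bigg).
\end{equation}
The constant $C$ depends only on $\alpha$ and $q$. The random input of the algorithm is one path of $L$ and two sequences of independent uniform and Gaussian variables. Its law does not depend on $x$, $A$, $Q$ or $B$.
\end{theorem}

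\begin{corollary}
For every Borel set $O\subset\R^N$, the frequency of $\{\widehat X\in O\}$ in $\lceil\varepsilon^{-2}\rceil$ independent runs approximates $\Pp(X_T\in O)$ with mean square error at most $2\varepsilon^2$. The same batch of random inputs serves for all $O$, $x$, $A$, $Q$ and all $B$ satisfying \emph{(H)}.
\end{corollary}

\begin{proof}
The bias is at most $\varepsilon$ and the variance at most $\varepsilon^2/4$.
\end{proof}

\section{Deterministic time change}\label{s:det}
In this section we construct one step of the algorithm, on the interval $[0,h]$, from a given point $x$ and for a given time change $\ell$. We fix $\Lambda\ge4$, take $D$ as in Lemma \ref{clock}, and set
\begin{equation}\label{small}
\varrho=2\sqrt\Lambda,\qquad p=\frac1{4q},\qquad \eta=96\,qKD\varrho,\qquad\text{assuming that }\ \eta\le\frac1{12q^2}.
\end{equation}
We call $\ell$ \emph{regular} if it satisfies \eqref{regular}. The algorithm is defined for every $\ell$, and regularity enters only the analysis of its error.

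Let $Z_0=x$. We describe a terminal point $z\in\R^N$ by the normalized coordinates
\begin{equation}\label{norm}
y_k=\frac{e^{\lambda_kh}z_k-x_k}{\sqrt{\theta_k(0,h)}},\qquad k\in[N].
\end{equation}
For $z=Z_h$ these are independent standard Gaussian variables. For $y=(y_1,\dots,y_k)$, the symbol $\E_y$ denotes expectation for $Z$ conditioned on its first $k$ normalized coordinates being $y$. Under $\E_y$ the coordinates of $Z$ are still independent. The first $k$ are Gaussian bridges, and the others are unconditioned.

\subsection{The general term of the iteration}
A \emph{vertex} is a pair $v=(s_v,a_v)\in(0,h)\times\mathcal I$, and its support is $S_{a_v}$. A \emph{diagram} $\omega$ is a finite set of vertices with distinct times. Its support $S(\omega)$ is the union of the supports of its vertices. The measure $d\omega$ on diagrams with $n$ vertices is Lebesgue measure on the ordered times and counting measure on the labels. The empty diagram has mass one. Two vertices are adjacent if their supports meet, and this defines connected diagrams and components.

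For $v\in\omega$, let $v^+$ be the first vertex after $v$ whose support contains the site $\tau(a_v)$, and let $s_v^+$ be its time. If there is no such vertex, put $s_v^+=h$. Define
\[
\pi_v=\pi^{\tau(a_v)}_{s_v,s_v^+},\qquad H_\omega=\prod_{v\in\omega}b_{a_v}(s_v,Z_{s_v})\,\pi_v .
\]
Let $G_v$ be $\pi_v$ divided by its standard deviation. Vertices with the same site $\tau(a_v)$ have disjoint intervals $(s_v,s_v^+]$. Hence the $G_v$ are independent standard Gaussian variables before conditioning. If $\ell$ is regular, then \eqref{theta} gives
\begin{equation}\label{piv}
|\pi_v|\le D\,g(s_v^+-s_v)\,|G_v| .
\end{equation}

For $y\in\R^k$ and nonempty $S\subset[N]$ define the \emph{activity}
\[
w(S)=\int_{\{\omega\text{ connected},\ S(\omega)=S\}}\E_y H_\omega\,d\omega .
\]
For $U\subset[N]$ let
\[
\Xi(U)=\sum\prod_iw(S_i),
\]
where the sum runs over all unordered families of pairwise disjoint nonempty subsets $S_i$ of $U$, and the empty family contributes $1$. Both $w$ and $\Xi$ depend on $y$.

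\begin{lemma}\label{polymer}
Let $\ell$ be regular and let $X$ solve \eqref{sde} with time change $\ell$. The first $k$ normalized coordinates of $X_h$ have density $y\mapsto\Xi([N])$ with respect to the standard Gaussian law on $\R^k$.
\end{lemma}

\begin{proof}
Expand each $V_s$ in \eqref{dyson} as $\sum_ab_a(s,\cdot)\partial_{\tau(a)}$. We claim that the term indexed by $\omega=\{(s_i,a_i)\}_{i\le n}$ is $\E[\phi(Z_h)H_\omega]$. Write $v_i=(s_i,a_i)$ and
\[
\Phi_i(z)=\E\Big[\phi(Z_h)\prod_{l\ge i}b_{a_l}(s_l,Z_{s_l})\pi_{v_l}\,\Big|\,Z_{s_i}=z\Big],\qquad \Phi_{n+1}=\phi,\quad s_{n+1}=h.
\]
By the Markov property, $R_{s_i,s_{i+1}}\Phi_{i+1}(z)$ is the expectation of $\phi(Z_h)\prod_{l>i}b_{a_l}(s_l,Z_{s_l})\pi_{v_l}$ given $Z_{s_i}=z$. This random variable involves the coordinate $j=\tau(a_i)$ only at times $\ge s_{v_i}^+$, and the coordinates are independent. We can therefore apply the one-dimensional form of \eqref{grad} on $(s_i,s_{v_i}^+]$. It shows that differentiation in $z_j$ inserts the factor $\pi_{v_i}$. Thus $\Phi_i=b_{a_i}(s_i,\cdot)\,\partial_jR_{s_i,s_{i+1}}\Phi_{i+1}$, which proves the claim.

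Since $g$ decreases, \eqref{piv} gives $\E|H_\omega|\le\prod_im_{a_i}Dg(s_{i+1}-s_i)$. Hence $\int\E|H_\omega|\,d\omega<\infty$ by \eqref{dirichlet}. By Fubini's theorem, the required density is $\int\E_yH_\omega\,d\omega$, and this integral converges absolutely for almost every $y$.

The vertex $v^+$ lies in the same component as $v$. So $H_\omega$ is the product of the weights of the components of $\omega$. These involve disjoint sets of coordinates and are independent under $\E_y$. Once the supports of the components are fixed, $d\omega$ also factorizes over them. Summing over the possible supports gives $\Xi([N])$.
\end{proof}

\subsection{Connected diagrams}
The bound by consecutive time gaps used in the last proof is too crude for connected diagrams: it loses a power of $n!$. We use instead the fact that each singular factor $g(s_v^+-s_v)$ belongs to a different edge of a forest.

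\begin{lemma}\label{generator}
Given a site $j$, one can draw with $C$ expected operations an object that is either void or a connected diagram $\omega$ with $j\in S(\omega)$. On such diagrams its law has density
\begin{equation}\label{fj}
f(\omega)=p\,(24qK)^{-|\omega|}\prod_{v\in\omega}m_{a_v}\,g(s_v^+-s_v)
\end{equation}
with respect to $d\omega$. The probability of obtaining $n$ vertices is at most $p\,2^{-n}$.
\end{lemma}

\begin{proof}
We first give a canonical presentation of a connected diagram $\omega$ with $j\in S(\omega)$. The edges $\{v,v^+\}$ join adjacent vertices. They contain no cycle, because the earliest vertex of a cycle would have two successors. Complete them to a spanning tree by examining the other adjacent pairs in lexicographic order of their times, and adding each pair that creates no cycle. Root the tree at the earliest vertex whose support contains $j$, and order the children of each vertex by time. Decorate each vertex $v$ with parent $u$ by two data:
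\begin{itemize}
\item the rank in $S_{a_u}$ of the smallest site of $S_{a_u}\cap S_{a_v}$;
\item a mark saying whether $v^+=u$, or $u^+=v$, or neither.
\end{itemize}
There are $3q$ possible decorations. The root receives a fixed one.

Now perform the following steps, and return the void object whenever one of them cannot be carried out.
\begin{enumerate}
\item Stop with probability $1-p$. Otherwise draw $n\ge1$ with probability $2^{-n}$.
\item Draw uniformly a binary word of length $2n$, and read it as the bracket encoding of a rooted plane tree with $n$ nodes. Draw a uniform decoration for each node.
\item The marks must assign to each node at most one successor. Starting from the nodes with no successor, give each node the time of its successor, or $h$ if it has none, minus an independent variable with density $g$. The times must be distinct and positive.
\item Draw the label of the root among those containing $j$. Going down the tree, draw the label of each node among those containing the site of its parent that its decoration indicates. Each label $a$ is drawn with probability $m_a/K$.
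\item Return the resulting diagram if the decorated tree, with these times and labels at its nodes, is its canonical presentation.
\end{enumerate}
Each connected diagram with $j$ in its support arises from exactly one outcome. Steps 1 and 2 contribute the factor $p\,2^{-n}4^{-n}(3q)^{-n}$ to its density. In step 3 the map from gaps to times is triangular with unit Jacobian, so this step contributes $\prod_vg(s_v^+-s_v)$. Step 4 contributes $\prod_vm_{a_v}/K$. This proves \eqref{fj}. The work is polynomial in $n$, which has geometric tails.
\end{proof}

To obtain bounded weights we truncate the Gaussian factors. Put
\[
\widetilde H_\omega=H_\omega\,\mathbf 1\big\{|\pi_v|\le2\varrho D\,g(s_v^+-s_v)\text{ for all }v\in\omega\big\},
\]
and define $\widetilde w(S)$ like $w(S)$, with $\widetilde H_\omega$ in place of $H_\omega$. By \eqref{small} and \eqref{fj}, for every $\ell$,
\begin{equation}\label{bounded}
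|\widetilde H_\omega|\le p^{-1}\eta^{|\omega|}f(\omega).
\end{equation}
Let $\zeta=1+1/q$ and $\beta=e\eta$. Then $\beta\le1/(4q^2)$, and $\zeta^{|S(\omega)|}\le e^{|\omega|}$ because $|S(\omega)|\le q|\omega|$.

\begin{lemma}\label{activities}
Let $\ell$ be regular and $y\in[-\varrho,\varrho]^k$. For every site $j$,
\[
\sum_{S\ni j}|w(S)|\,\zeta^{|S|}\le\frac1{4q^2},\qquad
\sum_{S\ni j}|S|\,|w(S)|\,\zeta^{|S|}\le\frac18,\qquad
\sum_{S\ni j}|w(S)-\widetilde w(S)|\,\zeta^{|S|}\le\frac{e^{-\Lambda}}{15}.
\]
\end{lemma}

\begin{proof}
Fix a connected diagram with $n$ vertices. Under $\E_y$ the vector $G=(G_v)$ is Gaussian. Its covariance is at most the identity, since conditioning reduces covariance. The mean of $G_v$ is zero, or a correlation coefficient times $y_{\tau(a_v)}$, so its modulus is at most $\varrho$. Using $t^2\le e^{t^2}$ and $\varrho\ge4$, we get
\[
\E_y\prod_vG_v^2\le\varrho^{2n}\,\E_ye^{|G|^2/\varrho^2}\le\varrho^{2n}e^{2n}\big(1-4/\varrho^2\big)^{-n/2}\le(4\varrho)^{2n}.
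\]
By \eqref{piv}, the truncation acts only if $\max_v|G_v|>2\varrho$. This event has probability at most $2ne^{-\varrho^2/2}\le4^ne^{-2\Lambda}$. The Cauchy--Schwarz inequality, \eqref{piv} and \eqref{fj} now give
\[
\E_y|H_\omega|\le p^{-1}\eta^nf(\omega),\qquad \E_y|H_\omega-\widetilde H_\omega|\le e^{-\Lambda}p^{-1}(2\eta)^nf(\omega).
\]
The integral of $f$ over the connected diagrams with $n$ vertices and $j\in S(\omega)$ is at most $p\,2^{-n}$. Hence the three sums are bounded by
\[
\sum_{n\ge1}(\beta/2)^n\le\beta,\qquad q\sum_{n\ge1}n(\beta/2)^n\le q\beta,\qquad e^{-\Lambda}\sum_{n\ge1}\beta^n,
\]
respectively. The claims follow from $\beta\le1/(4q^2)\le1/16$.
\end{proof}

\subsection{The conditional density of one coordinate}
Let $j\in S\subset U$. List the elements of $S$ as $c_1=j$ followed by the others in increasing order, and put $U_l=U\setminus\{c_1,\dots,c_{l-1}\}$. Separating the set that contains $j$ in the definition of $\Xi$ gives
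\begin{equation}\label{delete}
\Xi(U)=\Xi(U\setminus\{j\})+\sum_{S:\,j\in S\subset U}w(S)\,\Xi(U\setminus S).
\end{equation}

\begin{lemma}\label{ks}
Let $\ell$ be regular and $y\in[-\varrho,\varrho]^k$. Then $\Xi(U)>0$ for all $U$, and the ratios $r(U,j)=\Xi(U\setminus\{j\})/\Xi(U)$ satisfy $|r(U,j)-1|\le1/q$. Moreover,
\begin{align}
r(U,j)&=1-\sum_{S:\,j\in S\subset U}w(S)\prod_{l\ge1}r(U_l,c_l),\label{KS}\\
\frac1{r(U,j)}&=1+F(U,j),\qquad F(U,j):=\sum_{S:\,j\in S\subset U}w(S)\prod_{l\ge2}r(U_l,c_l),\label{F}
\end{align}
and $|F(U,j)|\le1/(4q^2)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $\Xi(\emptyset)=1$. The sets $U_l$ with $l\ge2$ are smaller than $U$. By telescoping, \eqref{delete} reads $\Xi(U)=\Xi(U\setminus\{j\})(1+F(U,j))$. The inductive hypothesis and Lemma \ref{activities} give $|F(U,j)|\le1/(4q^2)$. So $\Xi(U)>0$ and $|r(U,j)-1|\le1/q$. Dividing \eqref{delete} by $\Xi(U)$ yields \eqref{KS}.
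\end{proof}

We estimate $r$ and $F$ by a random recursion, for given $\ell$ and $y$.

\medskip
\noindent\textbf{Procedure $\mathrm{Ratio}(U,j)$.} Draw $\omega$ as in Lemma \ref{generator}. If it is void, or if $S=S(\omega)$ is not contained in $U$, return $1$. Otherwise sample, afresh and under $\E_y$, the coordinates of $Z$ in $S$ at the times of $\omega$ and at time $h$. Return
\[
1-\frac{\widetilde H_\omega}{f(\omega)}\prod_{l\ge1}\mathrm{Ratio}(U_l,c_l),
\]
where the recursive calls use independent randomness.

\medskip
\noindent\textbf{Procedure $\mathrm{Tilt}(U,j)$.} Proceed in the same way, but return $0$ in the first case and $\big(\widetilde H_\omega/f(\omega)\big)\prod_{l\ge2}\mathrm{Ratio}(U_l,c_l)$ in the second.

\begin{lemma}\label{estimator}
For all $\ell$ and $y$, both procedures stop after at most $C$ operations on average, and $|\mathrm{Tilt}(U,j)|\le\frac12$. If $\ell$ is regular and $y\in[-\varrho,\varrho]^k$, then
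\[
\big|\E\,\mathrm{Tilt}(U,j)-F(U,j)\big|\le e^{-\Lambda}.
\]
\end{lemma}

\begin{proof}
A call that draws $n$ vertices makes at most $qn$ new calls. The mean of this bound is at most $pq\sum_nn2^{-n}=\frac12$. The recursion is thus dominated by a subcritical branching process with at most two individuals on average. Each call performs a number of operations polynomial in its own $n$. The set $U$ is stored in a single array, whose entries are marked and unmarked during the recursion. This proves the bound on the cost.

By induction from the leaves of the recursion, every value of $\mathrm{Ratio}$ lies within $1/q$ of $1$. Indeed, if this holds for the children, then by \eqref{bounded} the subtracted term has modulus at most
\[
p^{-1}\eta^n\zeta^{qn}\le4q\beta^n\le1/q .
\]
The same estimate gives $|\mathrm{Tilt}|\le1/q\le\frac12$.

By Lemma \ref{generator} and independence, $\widetilde r(U,j)=\E\,\mathrm{Ratio}(U,j)$ solves \eqref{KS} with $\widetilde w$ in place of $w$. Let $d=\max_{U,j}|r(U,j)-\widetilde r(U,j)|$. Since $|r|,|\widetilde r|\le\zeta$, subtracting the two equations and using Lemma \ref{activities} gives
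\[
d\le\max_j\sum_{S\ni j}\Big(|w(S)-\widetilde w(S)|+d\,|S|\,|w(S)|\Big)\zeta^{|S|}\le\frac{e^{-\Lambda}}{15}+\frac d8 .
\]
Hence $d\le e^{-\Lambda}/13$. The mean of $\mathrm{Tilt}(U,j)$ is the sum in \eqref{F} with $\widetilde w,\widetilde r$ in place of $w,r$. Its distance from $F(U,j)$ is therefore also at most $e^{-\Lambda}/15+d/8\le e^{-\Lambda}$.
\end{proof}

\subsection{One step of the algorithm}
For $k=1,\dots,N$ in turn, with $y_1,\dots,y_{k-1}$ already chosen, repeat the following trial until it succeeds.
\begin{quote}
Draw a standard Gaussian variable $y_k$. If $|y_k|>\varrho$, reject it. Otherwise run $\mathrm{Tilt}([N],k)$ with $y=(y_1,\dots,y_k)$, and accept $y_k$ if an independent uniform variable on $(0,1)$ is smaller than $\frac12(1+\mathrm{Tilt})$.
\end{quote}
The output $\widehat X_h$ is the point with normalized coordinates $y_1,\dots,y_N$.

\begin{proposition}\label{step}
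Assume \eqref{small}. For all $\ell$ and $x$, the step takes at most $CN$ operations on average. If $\ell$ is regular and $X$ solves \eqref{sde} with time change $\ell$, then $\TV(\widehat X_h,X_h)\le4Ne^{-\Lambda}$.
\end{proposition}

\begin{proof}
Each trial succeeds with probability at least $\frac14\Pp(|y_k|\le\varrho)\ge\frac15$. The bound on the cost follows from Lemma \ref{estimator} and Wald's identity.

Let $\xi_1,\dots,\xi_N$ be the normalized coordinates of $X_h$. By variation of constants, $\xi_k$ is a standard Gaussian variable plus
\[
\theta_k(0,h)^{-1/2}\int_0^he^{\lambda_ks}B_k(s,X_s)\,ds .
\]
Since $\theta_k(0,h)\ge e^{2\lambda_ks}(\ell_h-\ell_s)$, this term has modulus at most $K\int_0^h(\ell_h-\ell_s)^{-1/2}ds\le KD\le1$. Therefore
\begin{equation}\label{tail}
\Pp(|\xi_k|>\varrho)\le2e^{-(\varrho-1)^2/2}\le2e^{-\Lambda}.
\end{equation}

By Lemmas \ref{polymer} and \ref{ks}, on $[-\varrho,\varrho]^k$ the density of $(\xi_1,\dots,\xi_k)$ with respect to the Gaussian law is
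\[
\Xi([N]\setminus\{k\})\,\big(1+F([N],k)\big).
\]
The first factor does not depend on $y_k$, because none of its diagrams involves the site $k$. Condition on $\xi_i=y_i\in[-\varrho,\varrho]$ for $i<k$, and on $|\xi_k|\le\varrho$. For almost every such past, $\xi_k$ then has density proportional to $e^{-y_k^2/2}(1+F([N],k))$ on $[-\varrho,\varrho]$. The accepted value has density proportional to $e^{-y_k^2/2}(1+\E\,\mathrm{Tilt}([N],k))$ on the same interval. By Lemma \ref{estimator} and $1+F\ge\frac12$, these two laws are within $2e^{-\Lambda}$ in total variation.

Couple $(\xi_k)$ and $(y_k)$ one coordinate at a time, optimally at each stage. Until they first differ, their common values lie in $[-\varrho,\varrho]$. The probability that they first differ at $k$ is thus at most $\Pp(|\xi_k|>\varrho)+2e^{-\Lambda}$. Summing over $k$ and using \eqref{tail} completes the proof.
\end{proof}

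\section{Random time change}\label{s:ran}
\begin{proof}[Proof of Theorem \ref{main}]
Put $M=1+TK^\kappa$ and
\[
\Lambda=C_1\log\frac{2NM}{\varepsilon},\qquad J=\Big\lceil C_0\,TK^\kappa\Lambda^{\frac1{2\alpha-1}}\Big\rceil,\qquad h=\frac TJ .
\]
Then $KD\varrho=2C_\alpha Kh^{1/\kappa}\Lambda^{1/(2\alpha)}\le2C_\alpha C_0^{-1/\kappa}$. We fix $C_0=C_0(\alpha,q)$ so that \eqref{small} holds. Next we fix $C_1=C_1(\alpha,q)\ge4$ so large that $5(1+C_0\Lambda^{1/(2\alpha-1)})\le e^{\Lambda/2}$ for all $\Lambda\ge C_1$. Since $2NM/\varepsilon\ge4$, we have $\Lambda\ge C_1$, and
\begin{equation}\label{total}
5NJe^{-\Lambda}\le NMe^{-\Lambda/2}\le\varepsilon .
\end{equation}

The algorithm takes one path of $L$ and applies the step of Section \ref{s:det} successively on the intervals $[ih,(i+1)h]$, $0\le i<J$. On the $i$-th interval it uses the time change $\ell_s=L_{ih+s}-L_{ih}$ and the terms $b_a(ih+s,\cdot)$, and it starts from the previous output. By Proposition \ref{step} the expected cost is at most $CNJ$, which is \eqref{cost}.

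Suppose first that the $b_a$ are Lipschitz in $x$, uniformly in time. Then \eqref{sde} has a pathwise unique solution. Given $L$, it is the Markov process solving the equation with the corresponding deterministic time change. By Lemma \ref{clock}, all $J$ time changes are regular outside an event of probability $Je^{-\Lambda}$. When they are, Proposition \ref{step} applies to every step and every starting point, and the errors add. Averaging over $L$ gives
\[
\TV(\widehat X,X_T)\le Je^{-\Lambda}+4NJe^{-\Lambda}\le\varepsilon
\]
by \eqref{total}.

For Borel terms, mollify $b_a$ in the variables indexed by $S_a$. The resulting functions $b_a^\nu$ are Lipschitz in $x$ and satisfy (H) with the same data. For each $t$ they converge to $b_a(t,\cdot)$ almost everywhere. Let $X^\nu$ and $\widehat X^\nu$ be the corresponding solution and output. By Lemma \ref{series}, $\Pp(X_T^\nu\in O)\to\Pp(X_T\in O)$ for every Borel set $O$.

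Run the algorithm for $B$ and for $B^\nu$ with the same random input. The run for $B$ makes finitely many evaluations. Each is made at a time interior to a step, and at a freshly drawn point with a nondegenerate Gaussian law in the variables $S_a$. So almost surely $b_a^\nu\to b_a$ at all these points. The values of the drift enter only the acceptance tests, where ties have probability zero. Hence, almost surely, $\widehat X^\nu=\widehat X$ for all large $\nu$. Letting $\nu\to\infty$ in $|\Pp(\widehat X^\nu\in O)-\Pp(X_T^\nu\in O)|\le\varepsilon$ finishes the proof.
\end{proof}

\begin{rem}\label{r:theta}
For $\alpha=1$ the numbers $\theta_k(s,t)$ are explicit, so \eqref{cost} is the full cost.

For $\alpha<1$ and $A=-\lambda\,\mathrm{Id}$ with $\lambda\ge0$, they can be generated exactly at the price of a further polylogarithmic factor. The times of a diagram are drawn in steps 1--3 of Lemma \ref{generator}, which depend on neither $L$ nor the state. For each time step, one can therefore prepare $C(N+\Lambda)$ outcomes of these steps in advance. The number of trials per site and the number of calls per trial have exponential tails. So this supply runs out with probability at most $e^{-\Lambda}$, in which case one returns an arbitrary point. After sorting the prepared times, the variables $\theta_k(s,t)$ on consecutive intervals are independent copies of $(\int_0^{t-s}e^{2\alpha\lambda u}du)^{1/\alpha}L_1$, and $L_1$ is sampled by Kanter's formula \cite{Ka}.

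For $\alpha<1$ and a general diagonal $A$, the bound \eqref{cost} does not include the cost of producing these integrals of the scalar path $L$.
\end{rem}

\section{A lower bound}\label{s:low}
The next result uses the standard two-point testing argument. It applies to every randomized adaptive algorithm that accesses the terms $b_a$ through point evaluations, whatever other computations it makes.

\begin{proposition}\label{lower}
There are $c,c'>0$, depending only on $\alpha$, with the following property. Let $A=0$, $Q=\mathrm{Id}$, $x=0$ and $TK^\kappa\ge c'$. If an algorithm achieves $\TV(\widehat X,X_T)\le\frac14$ for all drifts satisfying \emph{(H)}, then for one of them it makes on average at least
\[
c\,N\,(TK^\kappa)^{2-1/\alpha}
\]
evaluations. For $\alpha=1$ this is $cNK^2T$.
\end{proposition}

\begin{proof}
Let $\Theta=KT^{1/\kappa}$, so that $\Theta^2=(TK^\kappa)^{2-1/\alpha}$. Choose $z>0$ with $\Pp(|W^1_{L_1}|\ge z)\le0.01$, and put $\delta=2z/\Theta$. For $c'$ large we have $\delta\le\frac12$.

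Use one term per site, with $S_k=\{k\}$ and $m_k=K$. Divide $[0,T]$ into $n$ equal intervals and let $b_k=K\epsilon_{k,i}$ on the $i$-th one, where $\epsilon_{k,i}=\pm1$. Then $T^{-1/(2\alpha)}X^k_T$ has the law of $\Theta\bar\epsilon_k+W^1_{L_1}$, where $\bar\epsilon_k=n^{-1}\sum_i\epsilon_{k,i}$.

Draw independent uniform signs $\chi_k$. Given these, draw the $\epsilon_{k,i}$ independently with mean $\chi_k\delta$. For large $n$, we have $\chi_k\bar\epsilon_k\ge\delta/2$ with conditional probability at least $0.99$. Hence
\[
\Pp(\widehat X^k>0\mid\chi_k=1)\ge0.98-0.25=0.73,\qquad \Pp(\widehat X^k>0\mid\chi_k=-1)\le0.27 .
\]
By Pinsker's inequality, the relative entropy between the two conditional laws of the run is at least $2(0.46)^2>0.42$.

Each evaluation reveals at most one new sign $\epsilon_{k,i}$ of site $k$. Such a sign contributes $\delta\log\frac{1+\delta}{1-\delta}\le3\delta^2$ to the relative entropy, and the signs of the other sites contribute nothing. By the chain rule, the expected number of evaluations of $b_k$ given $\chi_k=1$ is at least $0.14\,\delta^{-2}$. The unconditional expectation is thus at least $0.07\,\delta^{-2}$. Summing over $k$ gives the claim.
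\end{proof}

For $\alpha<1$ the powers of $TK^\kappa$ in Theorem \ref{main} and Proposition \ref{lower} differ, and we do not know which is the right one. We also leave open whether the logarithm in \eqref{cost} can be removed, and whether exact sampling is possible at a cost linear in $N$.

\section{Examples}\label{s:ex}
The constants above have not been optimized, and we report no numerical experiments. The following examples indicate the scope of (H).

\medskip
\noindent\emph{Lattice systems.} Let the sites be the vertices of a graph of maximal degree $\Delta\ge1$. Suppose that $B_k$ depends on $x_k$ and its neighbors, with $|B_k|\le\sigma_km$. Then (H) holds with $q=\Delta+1$ and $K=(\Delta+1)m$. This includes the first test problem of \cite{Bo}, where $B_k=\sin x_k$ and $\lambda_k=k^2$. It does not include the second, whose cutoff depends on all the coordinates at once.

\medskip
\noindent\emph{Interacting particles.} Consider $n$ particles in $\R^d$, so that $N=nd$, with $Q=\mathrm{Id}$ and drift
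\[
B^i(t,x)=\frac1n\sum_{j=1}^n\Psi(t,x^i,x^j),\qquad i=1,\dots,n.
\]
Let $\Psi$ be Borel with components bounded by $m$. Use one label for each ordered pair of particles and each component, with $m_a=m/n$. Then (H) holds with $q=2d$ and $K=2dm$, and a label containing a given site is drawn by choosing a partner uniformly. For fixed $d$, $m$ and $T$, the joint law of all the particles is sampled with $O(n\log^{1/(2\alpha-1)}(n/\varepsilon))$ evaluations of $\Psi$. The weights $1/n$ may be replaced by any matrix with bounded absolute row and column sums.

\medskip
\noindent\emph{Reaction--diffusion equations.} On a graph of maximal degree $\Delta$, consider
\[
dX^k=\Big(\sum_{j\sim k}(X^j-X^k)+X^k-(X^k)^3\Big)dt+dW^k .
\]
The drift is unbounded, but it can be truncated. Let $\bar w=\sqrt{2T\log(2N/\varepsilon)}$. With probability at least $1-\varepsilon$, we have $|W^k_t|\le\bar w$ for all $k$ and all $t\le T$. On this event, at a site where $|X^k-W^k|$ is maximal, that quantity grows at rate at most $2\Delta\bar w+1+\bar w^3$. Hence
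\[
\max_k\sup_{t\le T}|X^k_t|\le\bar x:=\max_k|x_k|+\bar w+T(2\Delta\bar w+1+\bar w^3).
\]
Projecting the arguments of the drift onto $[-\bar x,\bar x]$ therefore changes the law of $X_T$ by at most $\varepsilon$. The projected drift satisfies (H) with $K$ polynomial in $\bar x$. For fixed $T$, $\Delta$ and $\max_k|x_k|$, Theorem \ref{main} samples the original equation within $2\varepsilon$ with $N\,\mathrm{polylog}(N/\varepsilon)$ operations.

\appendix
\section{Proof of Lemma \ref{clock}}\label{app}
By scaling we may take $h=1$. If $\alpha=1$ the claim is immediate, because $\gamma>\frac12$. Let $\alpha<1$ and put $\vartheta=(1-\alpha)/\alpha$. The Laplace transform gives, for some $c_\alpha>0$,
\[
\Pp(L_1\le z)\le\inf_{u>0}e^{uz-u^\alpha}=\exp\big(-c_\alpha z^{-1/\vartheta}\big),\qquad z>0.
\]
So the increment of $L$ over a dyadic interval of length $2^{-i}$ is at least
\[
2^{-i/\alpha}\Big(\frac{c_\alpha}{\Lambda+2(i+1)}\Big)^{\vartheta}
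\]
outside an event of probability $e^{-\Lambda-2(i+1)}$. Since $\sum_{i\ge0}2^ie^{-2(i+1)}\le1$, with probability at least $1-e^{-\Lambda}$ this holds for all dyadic subintervals of $[0,1]$.

We have $\Lambda+2(i+1)\le\Lambda(2i+3)$ and $2\gamma>1/\alpha$. The last display is therefore at least $c\,\Lambda^{-\vartheta}2^{-2\gamma i}$, with $c=c(\alpha)>0$. Every interval $(s,t]\subset(0,1]$ contains a dyadic interval of length at least $(t-s)/4$. Thus
\[
L_t-L_s\ge c\,4^{-2\gamma}\Lambda^{-\vartheta}(t-s)^{2\gamma},
\]
which is \eqref{regular} for a suitable $C_\alpha$. \qed

\end{document}
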